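# Shortcuts between phylogenetic trees through the tiers of network space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rearrangement moves NNI (Nearest Neighbour Interchange), SPR (Subtree Prune and Regraft) and TBR (Tree Bisection and Reconnection) extend from unrooted phylogenetic trees to networks, and this makes tree space a subgraph of network space. Francis, Huber, Moulton and Wu asked whether this subgraph is isometric. Janssen and Klawitter proved that it is for TBR, and left the other two cases open. We show that the answer is negative in both. For every large $n$, there are two trees on $n$ leaves whose NNI distance in tree space is at least $1.001$ times their distance in network space, and the same holds for rooted trees. Moreover, a shortest NNI sequence between two trees may need a number of reticulations that is linear in $n$. Finally, for prune and regraft moves, we give explicit trees for which one reticulation already saves a constant fraction of the moves.

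## 1 Introduction

Phylogenetic trees describe how a set of species or genes descends from a common ancestor. Most methods for inferring them search through tree space by repeatedly applying a *rearrangement move*. The standard moves are NNI (Robinson 1971), SPR and TBR (see Allen and Steel 2001). Each also defines a metric: the least number of moves that turns one tree into another.

Histories that involve hybridization or gene transfer are described by *phylogenetic networks*, which may contain cycles. Huber et al. (2016) extended NNI to unrooted networks, and Francis et al. (2018) did the same for SPR and TBR. On networks, the analogue of SPR is also called PR. Network space is divided into *tiers* according to the number of reticulations. *Horizontal* moves stay in a tier and *vertical* moves pass to a neighbouring one. The lowest tier is tree space.

Two trees therefore have two distances: the classical one, and the one in which networks are allowed as intermediate steps. Francis et al. (2018) asked whether these always agree, that is, whether tree space is an *isometric* subgraph of network space. This decides whether the network metrics extend the tree metrics. Janssen and Klawitter (2019) proved that the answer is yes for TBR, and deduced that the TBR distance between networks is NP-hard to compute. For NNI and PR they showed that higher tiers need not be isometric, and stated the case of tree space as an open problem.

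In this paper, we settle both remaining cases (Table 1). For NNI we prove more: there is a constant $c>0$ such that even $cn$ reticulations do not always suffice for a shortest sequence between two trees on $n$ leaves.

| Move | Is tree space isometric? | Ratio of the two distances | Reticulations used |
|---|---|---|---|
| TBR | yes (Janssen and Klawitter 2019) | always $1$ | none |
| PR | no (Theorem 5.3) | can be at least $29/28-o(1)$ | $1$ |
| NNI | no (Theorem 4.9) | can be at least $1.001$ | $O(n)$ |

*Table 1. Distances between trees in tree space and in network space.*

The difficulty for NNI lies in the lower bound. Large NNI distances are certified by counting (Sleator et al. 1992; Li et al. 1996). The known counting arguments lose a constant factor, and they apply to networks just as well as to trees.

We avoid the loss by working with the best rate, in bits per move, at which trees can permute their leaves. We never need to know its value. We construct a task that consists mostly of permutations performed at nearly this rate, with a fixed list of further permutations applied repeatedly in between. A network can store that list in its extra edges and pay for it only twice. An entropy argument shows that a sequence of trees must pay for it many times.

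## 2 Definitions and properties

### 2.1 Phylogenetic networks

**Definition 2.1.** A *network* on a finite set $X$, with $|X|\ge 3$, is a connected loopless multigraph in which all nodes have degree 1 or 3, the nodes of degree 1 (the *leaves*) are labelled bijectively by $X$, and every cut-edge has leaves on both sides. A network $(V,E)$ is in *tier* $|E|-|V|+1$, and this is also its number of *reticulations*. A *tree* is a network in tier 0.

This is the convention of Janssen and Klawitter (2019). Francis et al. (2018) forbid parallel edges and drop the condition on cut-edges. The short sequences behind Theorems 4.9 and 5.3 are valid under both conventions.

Two leaves with a common neighbour form a *cherry*. To *link* two leaves is to subdivide their pendant edges and join the two new nodes by an edge.

### 2.2 Rearrangement moves

A move is allowed only if its result is a network.

**Definition 2.2 (NNI).** A *horizontal NNI move* on an edge $uv$ between nodes of degree 3 exchanges one of the other edge-ends at $u$ with one of the other edge-ends at $v$. A *vertical NNI move* replaces a node of degree 3 by a triangle, or does the reverse.

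**Definition 2.3 (PR).** A *horizontal PR move* *prunes* an edge at an end of degree 3, suppresses that node, and *regrafts* the free end to a new node that subdivides some edge. A *vertical PR move* subdivides edges with two new nodes and joins these by an edge, or does the reverse.

For $\mathcal M\in\{\mathrm{NNI},\mathrm{PR}\}$, let $d_{\mathcal M}(N,N')$ be the length of a shortest sequence of $\mathcal M$ moves from $N$ to $N'$. We write $d^{\le r}_{\mathcal M}$ when the sequence must stay in tiers at most $r$. So $d^{\le 0}_{\mathrm{NNI}}$ and $d^{\le 0}_{\mathrm{PR}}$ are the classical NNI and SPR distances between trees.

A sequence of moves remains valid if a leaf is replaced throughout by a subtree or subnetwork attached by a cut-edge. We use this whenever we regard such a part as a leaf.

### 2.3 Properties of NNI moves

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. We need three known results.

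**Theorem 2.4.**

(a) (Li et al. 1996) Any two trees on the same $n$ leaves satisfy $d^{\le 0}_{\mathrm{NNI}}\le n\log n+O(n)$. At most $3^{n-2}2^{4t}$ trees are within $d^{\le 0}_{\mathrm{NNI}}$-distance $t$ of a given tree.

(b) (Janssen and Klawitter 2019) Any two networks in tier $j$ on the same $n$ leaves are connected by $O((n+j)\log(n+j))$ horizontal NNI moves.

(c) (Sleator et al. 1992, Theorem 2.3) Fix a graph grammar, that is, a finite set of rules for replacing connected fragments of bounded-degree graphs with numbered edge-ends. The number of graphs derivable in at most $t$ steps from a given graph on $n$ nodes is $2^{O(n+t)}$, where the constant depends only on the grammar.

Francis et al. (2018) apply (c) to horizontal NNI moves, and point out that leaf labels do not affect the bound. Vertical NNI moves add finitely many rules, which gives the following.

**Observation 2.5.** There is an integer $\kappa_0$ such that at most $2^{\kappa_0(n+t)}$ networks are within $t$ NNI moves of a given tree on $n$ leaves.

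A *comb* is a tree with two special leaves $0$ and $\infty$. Its *teeth* are the subtrees hanging from the path between $0$ and $\infty$, listed starting at $0$. One NNI move can *swap* two consecutive teeth, *join* them into one tooth, or undo a join.

**Observation 2.6.** In a comb with $n$ teeth, any chosen set of teeth can be brought to the front in at most $2n$ moves, preserving the order of the chosen teeth and the order of the others.

Indeed, sweep the first unchosen tooth to the right. Swap it with every chosen tooth that it meets, and join it with every unchosen one. Then undo the joins in reverse order.

Permutations act on the right: $x^\pi$ is the image of $x$, and $\pi\pi'$ means $\pi$ followed by $\pi'$. For $\pi\in S_n$, let $C(\pi)$ be the comb on $[n]\cup\{0,\infty\}$ whose teeth are single leaves, with leaf $x$ in position $x^\pi$.

We fix a function $r$ with $r(n)=o(n)$. For tree space, take $r\equiv 0$. For $\pi\in S_n$ define
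$$\|\pi\|=d^{\le r(n)}_{\mathrm{NNI}}\big(C(1),C(\pi)\big).$$
Relabelling the leaves shows that $d^{\le r(n)}_{\mathrm{NNI}}(C(\pi),C(\pi'))=\|\pi^{-1}\pi'\|$.

**Lemma 2.7.** A network on $[n]\cup\{0,\infty\}$ in tier $j$ can be turned into some $C(\pi)$ by $O(n+j\log(j+2))$ NNI moves, none of which raises the tier.

*Proof.* Suppose first that $j=0$. If a tooth is not a leaf, one move splits it in two, so $n$ moves suffice.

Now let $j\ge1$, and let $K$ be the graph left after repeatedly deleting nodes of degree 1. It is a cycle if $j=1$, and otherwise a subdivision of a cubic multigraph with $3(j-1)$ edges. Each node of degree 2 in $K$ carries a pendant tree.

While $K$ has a path of four such nodes, use a move on its middle edge to join two pendant trees. This creates no loop, and every cut-edge still has leaves on both sides. After $O(n)$ moves, at most $9j$ pendant trees remain. There are at least two, by the condition on cut-edges. Regard them as leaves, splitting one of them at its top node if there are only two.

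By Theorem 2.4(b), $O(j\log(j+2))$ moves now lead to a network obtained from a tree by inserting $j$ triangles. Remove these triangles and apply the case $j=0$. ∎

## 3 Permutations stored in wires

In this section we construct the short sequences. The networks that we use resemble the handcuffed trees of Janssen and Klawitter (2019).

**Definition 3.1.** A *wired tree* is obtained from a tree, its *base*, by linking some disjoint pairs of leaves. The added edges are *wires*, and the linked leaves are *anchors*.

**Lemma 3.2.** Each of the following changes to a wired tree can be made by NNI moves, through networks without parallel edges.

1. A horizontal NNI move on the base takes one move.
2. Adding or removing a wire whose anchors form a cherry of the base takes one move.
3. Let $p,p'$ be the anchors of a wire, and let a non-anchor $x$ form a cherry with $p$ in the base. Moving $x$ so that it forms a cherry with $p'$ takes two moves.

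*Proof.* A wired tree has no parallel edges. Its cut-edges are edges of the subdivided base, so they have leaves on both sides. The first change is a horizontal move on the same edge, and the second inserts or removes a triangle.

For the third, let $uu'$ be the wire, with $u$ adjacent to $p$. One move slides the attachment of $x$ across $u$ onto the wire, and another slides it across $u'$. The intermediate graph is a wired tree with one more leaf attached to a wire, which is again a network without parallel edges. ∎

We now define the task. Let $k,J,D$ be positive integers, and let
$$g=(g_1,\dots,g_k),\qquad \tau=(\tau_1,\dots,\tau_J),\qquad \sigma=(\sigma_1,\dots,\sigma_D)$$
be lists of permutations in $S_m$. The list $\tau$ will be fixed, so we omit it from the notation. We write $\mu=m\log m$.

**Definition 3.3.** Let $W$ consist of the indices $i\in[k]$ and the tuples $(i,j,p,q,p')$ with $1\le i<j\le k$, $p,p'\in[J]$ and $q\in[D]$. Define $V(g,\sigma)\in S_m^W$ by
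$$V_i=g_i,\qquad V_{(i,j,p,q,p')}=g_i\,\tau_p\sigma_q\tau_{p'}^{-1}\,g_j .$$

Consider an array with $m$ columns and $L=|W|+2(J+D)$ rows. There is one row for each $w\in W$. There are also two consecutive *anchor rows* for each entry of $\tau$ and of $\sigma$. Put $n=Lm$, and identify $[n]$ with the cells, listed column by column.

Let $\widehat V(g,\sigma)\in S_n$ send the cell $(w,x)$ to $(w,x^{V_w})$ for $w\in W$, and fix the cells of the anchor rows.

The next proof lets several rows share the cost of one permutation by moving their leaves in bundles. This device is due to Li et al. (1996) and DasGupta et al. (1997).

**Lemma 3.4.** If $\|g_i\|\le t$ for all $i$, then there is an NNI sequence from $C(1)$ to $C(\widehat V(g,\sigma))$ of length at most
$$kt+2(J+D)\mu+O(m),$$
where the constant depends only on $k,J,D$. If $r\equiv0$, it consists of the changes listed in Lemma 3.2.

*Proof.* Between operations, the network is a wired tree whose base is a comb with single leaves as teeth. So each cell holds one leaf. *Applying $\pi\in S_m$ to a row* means moving its leaf in column $x$ to column $x^\pi$, for every $x$. We use three operations.

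**Applying $\pi$ to a set of rows.** Bring the leaves of these rows to the front by Observation 2.6, and join those from each column into one tooth. Regard the resulting $m$ teeth as leaves, and everything after them as the leaf $\infty$. Run a sequence from $C(1)$ to $C(\pi)$, and then reverse the preparation. The overhead is at most $6n$ moves.

By Lemma 3.2, a sequence of trees can always be run in this way. If all the chosen rows are in $W$, then every wire lies in the part regarded as $\infty$, and any sequence of networks can be run.

**Storing $\pi$.** In each column, join the leaves of the two anchor rows for $\pi$, add a wire, and undo the join. Then apply $\pi$ to the second of these rows, using a sequence of trees from Theorem 2.4(a). This takes at most $\mu+O(m)$ moves. Column $x$ of the first row is now wired to column $x^\pi$ of the second.

**Applying a stored $\pi$ to a row $w\in W$.** In each column, bring the leaf of row $w$ next to the anchor in the first row for $\pi$, and join the two. Move each of these leaves along its wire by Lemma 3.2. Each column has now received one leaf. Separate it from its anchor and swap it back to row $w$. This takes at most $4n$ moves. Using the wires in the other direction applies $\pi^{-1}$.

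The sequence starts by storing all entries of $\tau$ and $\sigma$. Then, for $i=1,\dots,k$, it does the following:

1. Apply $g_i$ simultaneously to all rows whose formula contains $g_i$, in at most $t+6n$ moves.
2. Use the wires to apply $\tau_p$, $\sigma_q$ and $\tau_{p'}^{-1}$ in turn to each row $(i,j,p,q,p')$, in $O(m)$ moves altogether.

Finally, it reverses the storing operations. Row $w$ has then received exactly $V_w$, and the anchor rows are restored. ∎

## 4 Distances in low tiers

We show that, for suitable parameters, sequences in low tiers cannot match Lemma 3.4. We first choose the permutations $g_i$. We then prove a statement about products in the group $S_m^W$, and finally apply it to NNI sequences.

### 4.1 The optimal rate

Let $b(n,t)$ be the number of $\pi\in S_n$ with $\|\pi\|\le t$. Let $\kappa$ be a positive integer such that $\log b(n,t)\le\kappa t+O(n)$. We may always take $\kappa=\kappa_0$. If $r\equiv0$, we may take $\kappa=4$, by Theorem 2.4(a).

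**Lemma 4.1.** There is a number $h\in[1,\kappa]$ with the following properties.

1. We have $\log b(n,t)\le ht+o(n\log n)$, uniformly in $t\ge0$.
2. For each $\eta\in(0,1)$ there is a $\gamma>0$ such that, for infinitely many $m$, some $t\ge0$ satisfies $\log b(m,t)\ge(1-\eta)ht+\gamma m\log m$.

*Proof.* For $\lambda\ge0$, put
$$\varphi(\lambda)=\limsup_{n\to\infty}\ \max_{t\ge0}\frac{\log b(n,t)-\lambda t}{n\log n}\ \ge 0 .$$
By Theorem 2.4(a), $b(n,t_n)=n!$ for some $t_n=n\log n+O(n)$. So the maximum is attained at some $t\le t_n$, and $\varphi$ is continuous. Taking $t=t_n$ gives $\varphi(\lambda)\ge1-\lambda$. Also $\varphi(\kappa)=0$.

Let $h$ be the least zero of $\varphi$. The first property follows from $\varphi(h)=0$. The second holds with $\gamma=\varphi((1-\eta)h)/2$. ∎

### 4.2 Recovering the stored permutations

In Sections 4.2 and 4.3, we fix a positive integer $R$, a number $\varepsilon\in(0,1]$, and integers
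$$J=\lceil300/\varepsilon\rceil,\qquad D=8J,\qquad k\ge8R .$$
We take $m$ large in terms of these. We let $A\subseteq S_m$ be any set such that $a=\log|A|$ satisfies
$$a\ge4R\varepsilon\mu\qquad\text{and}\qquad ka\ge5R^2D\mu. \tag{1}$$

The list $\tau$ is chosen by the usual probabilistic construction of dispersers.

**Lemma 4.2.** There are $\tau_1,\dots,\tau_J\in S_m$ such that, for every $S\subseteq[m]$ with $|S|\ge\varepsilon m/2$, the union of the sets $S^{\tau_p}$ misses at most $m/100$ points.

*Proof.* Choose the $\tau_p$ independently and uniformly. For a fixed such $S$, and a fixed $Y$ with $|Y|>m/100$, all the sets $S^{\tau_p}$ avoid $Y$ with probability at most $0.99^{\varepsilon mJ/2}\le\exp(-3m/2)$. There are at most $4^m$ pairs $(S,Y)$, and $4\exp(-3/2)<1$. ∎

Fix such a list $\tau$. Call a set $\Omega\subseteq A^k$ *large* if $|\Omega|\ge2^{ka/(2R)}$, and put $\Delta=m^{\varepsilon m}$. For $i\ne j$ and $y\in A$, write
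$$\Omega_{ij}(y)=\{g_j : g\in\Omega,\ g_i=y\}.$$

**Lemma 4.3.** If $\Omega$ is large, then there are $g\in\Omega$ and $i<j$ with $|\Omega_{ij}(g_i)|\ge\Delta$ and $|\Omega_{ji}(g_j)|\ge\Delta$.

*Proof.* Suppose not. Then for each $g\in\Omega$ there is a tournament on $[k]$ such that $|\Omega_{ij}(g_i)|<\Delta$ for every arc $i\to j$. Every tournament has a directed Hamiltonian path (Rédei 1934). So $g$ is specified by such a path, its coordinate at the first vertex, and one of fewer than $\Delta$ choices for each later coordinate.

By (1), $\Delta\le 2^{a/(4R)}$. Since $k\ge8R$, we get
$$|\Omega|\le k!\,2^a\Delta^{k-1}\le k!\,2^{3ka/(8R)} .$$
For large $m$, this contradicts the assumption that $\Omega$ is large. ∎

**Lemma 4.4.** Let $Z\subseteq S_m$ satisfy $|Z|\ge\Delta$, and let $E$ be the centralizer of $Z$. Then at least $\varepsilon m/2$ points lie in $E$-orbits of size at most $2/\varepsilon$.

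*Proof.* For $z\in Z$ and $e\in E$ we have $(x^e)^z=(x^z)^e$. So $z$ is determined by its values on one point from each $E$-orbit. As $|Z|\ge m^{\varepsilon m}$, there are at least $\varepsilon m$ orbits. At most $\varepsilon m/2$ of them have size greater than $2/\varepsilon$. ∎

For $\sigma,\sigma'\in S_m^D$, say that $\sigma'$ is *confusable* with $\sigma$ if there are $u,v\in S_m^W$ and a large set $\Omega$ such that every $g\in\Omega$ satisfies
$$u\,V(g,\sigma)\,v=V(g',\sigma')\quad\text{for some }g'\in A^k. \tag{2}$$

**Lemma 4.5.** For each $\sigma$, at most $2^{D\mu/20}$ lists $\sigma'$ are confusable with $\sigma$.

*Proof.* Let $u,v,\Omega$ be as in (2), and take $g$ and $i<j$ from Lemma 4.3. We show that $\sigma'$ has a short description, given $\sigma$ and $\tau$.

Let $E$ and $F$ be the centralizers of
$$\{g_i^{-1}y : y\in\Omega_{ji}(g_j)\}\qquad\text{and}\qquad\{g_jz^{-1} : z\in\Omega_{ij}(g_i)\},$$
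respectively. Let $S_E$ be the union of the $E$-orbits of size at most $2/\varepsilon$, and define $S_F$ likewise. By Lemma 4.4, both sets have at least $\varepsilon m/2$ points.

**An equation for each row.** Fix $w=(i,j,p,q,p')$, and put $s=\tau_p\sigma_q\tau_{p'}^{-1}$ and $s'=\tau_p\sigma'_q\tau_{p'}^{-1}$. Let $y$ and $z$ be coordinates $i$ and $j$ of any element of $\Omega$. Coordinates $i$, $j$ and $w$ of (2) give
$$(u_iyv_i)\,s'\,(u_jzv_j)=u_w\,ysz\,v_w .$$
We rewrite this as
$$\big(y^{-1}u_w^{-1}u_iy\big)\,\big(v_is'u_j\big)\,\big(zv_jv_w^{-1}z^{-1}\big)=s. \tag{3}$$
Let $e_w$ and $f_w$ be the first and last factors when $(y,z)=(g_i,g_j)$.

Keep $z=g_j$ and let $y$ vary in $\Omega_{ji}(g_j)$. By (3), the first factor stays equal to $e_w$. That factor is the conjugate of $e_w$ by $g_i^{-1}y$, so $e_w\in E$. Similarly, keep $y=g_i$ and let $z$ vary in $\Omega_{ij}(g_i)$. The last factor is the conjugate of $f_w$ by $g_jz^{-1}$, so $f_w\in F$. Thus
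$$e_w\,v_is'u_j\,f_w=s,\qquad e_w\in E,\quad f_w\in F. \tag{4}$$

**The description.** Record $v_i$, $u_j$, and the orbit partitions of $E$ and $F$. There are at most $m^{4m}$ possibilities for these.

For each of the $J^2D$ triples $(p,q,p')$, also record the restriction of $e_w$ to $S_E$ and that of $f_w$ to $S_F$. These restrictions preserve orbits of size at most $2/\varepsilon$, so together they have $2^{O(m)}$ possibilities.

Suppose that $x\in S_E$ and $x^s\in S_F$. By (4), $s'$ maps $x^{e_wv_i}$ to $x^{sf_w^{-1}u_j^{-1}}$, and the record determines both points. Put
$$Y=(S_E)^{v_i},\qquad Y'=(S_F)^{u_j^{-1}} .$$
Since $e_w$ preserves $S_E$ and $f_w$ preserves $S_F$, we obtain in this way every pair $(x',x'^{\,s'})$ with $x'\in Y$ and $x'^{\,s'}\in Y'$.

Now $\sigma'_q=\tau_p^{-1}s'\tau_{p'}$, and $Y,Y'$ do not depend on $p,q,p'$. So the record determines every pair $(x,x^{\sigma'_q})$ with
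$$x\in\bigcup_pY^{\tau_p}\qquad\text{and}\qquad x^{\sigma'_q}\in\bigcup_{p'}(Y')^{\tau_{p'}} .$$
By Lemma 4.2, at most $m/50$ values of each $\sigma'_q$ remain undetermined. These have at most $m^{Dm/50}$ possibilities altogether.

The logarithm of the number of confusable lists is therefore at most $(4+D/50)\mu+O(m)$. As $D\ge200$, this is at most $D\mu/20$ for large $m$. ∎

### 4.3 Products of permutations

Write $\mathsf H$ for Shannon entropy and $\mathsf I$ for mutual information. The next proof uses a conditionally independent copy of a random variable, a standard device for entropy inequalities (see Zhang and Yeung 1998).

**Lemma 4.6.** Let $B\subseteq S_m^W$. Suppose that $V(g,\sigma)$ is a product of $R$ elements of $B$ for all $g\in A^k$ and $\sigma\in S_m^D$. Then
$$R\log|B|\ \ge\ ka+\tfrac12RD\mu .$$

*Proof.* Put $\beta=\log|B|$ and $\xi=R\beta-ka$. Since $V(g,\sigma)$ determines $g$, we have $\beta\ge ka/R$. If $\xi\ge\beta/10$, the claim follows from (1). So assume that $\xi<\beta/10$.

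Fix a factorization $V(g,\sigma)=U_1\cdots U_R$ over $B$ for every $(g,\sigma)$, and choose $(g,\sigma)$ uniformly at random. We will show that
$$\mathsf I(U_\ell;\sigma)\ge D\mu/2\qquad\text{for every }\ell\in[R]. \tag{5}$$
This suffices, because then
$$ka\le\mathsf H(U_1,\dots,U_R\mid\sigma)\le\sum_\ell\mathsf H(U_\ell\mid\sigma)\le R\,(\beta-D\mu/2).$$

Fix $\ell$ and put $U=U_\ell$. Let $Z$ consist of $\sigma$ and the other $R-1$ factors. By the chain rule,
$$\mathsf H(U\mid Z)\ge ka-(R-1)\beta=\beta-\xi,\qquad\text{and hence}\qquad \mathsf I(U;Z)\le\xi .$$
Let $Z'$ have the same conditional distribution as $Z$ given $U$, and be independent of $Z$ given $U$. Let $\sigma'$ be the list contained in $Z'$. Conditional independence gives $\mathsf I(U;Z,Z')\le2\,\mathsf I(U;Z)$. Therefore
$$\mathsf H(U\mid Z,Z')\ge\mathsf H(U\mid Z)-\mathsf I(U;Z)\ge\beta-2\xi .$$

Let $\mathcal U\subseteq B$ be the support of $U$ given $(Z,Z')$. The random variable $\beta-\log|\mathcal U|$ is nonnegative and has expectation at most $2\xi$. By Markov's inequality,
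$$\Pr\big(|\mathcal U|<2^{\beta/2}\big)\le4\xi/\beta\le2/5 .$$

Suppose that $|\mathcal U|\ge2^{\beta/2}$. Let $P$ and $Q$ be the products of the factors in $Z$ before and after position $\ell$. Define $P'$ and $Q'$ from $Z'$ in the same way. Each $U_*\in\mathcal U$ occurs with positive probability together with $Z$, and also together with $Z'$. So
$$PU_*Q=V(g,\sigma)\qquad\text{and}\qquad P'U_*Q'=V(g',\sigma')$$
for some $g,g'\in A^k$. Distinct elements $U_*$ give distinct lists $g$, and so these lists form a large set. Thus (2) holds with $u=P'P^{-1}$ and $v=Q^{-1}Q'$, and $\sigma'$ is confusable with $\sigma$.

Conditioning on whether $|\mathcal U|\ge2^{\beta/2}$ and using Lemma 4.5, we get
$$\mathsf H(\sigma\mid U)=\mathsf H(\sigma'\mid U,\sigma)\le\mathsf H(\sigma'\mid\sigma)\le1+\tfrac1{20}D\mu+\tfrac25D\mu .$$
Since $\mathsf H(\sigma)=D\log m!=(1-o(1))D\mu$, inequality (5) follows for large $m$. ∎

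Cutting an NNI sequence into $R$ pieces produces such a factorization.

**Lemma 4.7.** Let $M$ be the maximum of $\|\widehat V(g,\sigma)\|$ over $g\in A^k$ and $\sigma\in S_m^D$. Then
$$hM\ge ka+\tfrac12RD\mu-o(\mu).$$

*Proof.* Recall that $n=Lm$ with $L$ fixed. For each $(g,\sigma)$, take a shortest sequence from $C(1)$ to $C(\widehat V(g,\sigma))$ in tiers at most $r(n)$. Cut it into $R$ pieces of length at most $M/R+1$.

By Lemma 2.7, the network at the $\ell$-th cut can be turned into some $C(\pi_\ell)$ by $o(n\log n)$ moves within these tiers. Take $\pi_0=1$ and $\pi_R=\widehat V(g,\sigma)$. Then
$$\|\pi_{\ell-1}^{-1}\pi_\ell\|\le t',\qquad\text{where }t'=M/R+o(n\log n)$$
does not depend on $g$, $\sigma$ or $\ell$.

For $w\in W$, let $\pi_{\ell,w}\in S_m$ send $x$ to the rank of the leaf $(w,x)$ among the leaves $(w,1),\dots,(w,m)$ along $C(\pi_\ell)$. Put
$$U_\ell=(\pi_{\ell-1,w}^{-1}\pi_{\ell,w})_{w\in W}.$$
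Then $U_1\cdots U_R=V(g,\sigma)$.

The element $U_\ell$ is determined by $\pi_{\ell-1}^{-1}\pi_\ell$ and the sequence of row labels of the leaves along $C(\pi_{\ell-1})$. So the set $B$ of all the $U_\ell$ that occur has size at most $L^n\,b(n,t')$. Lemma 4.1 gives $R\log|B|\le hM+o(\mu)$, and Lemma 4.6 completes the proof. ∎

### 4.4 Comparing the two distances

**Proposition 4.8.** There is a $c>0$ with the following property. For infinitely many $n$, there are a permutation $\pi\in S_n$ and a sequence from $C(1)$ to $C(\pi)$, built as in Lemma 3.4, whose length $\ell$ satisfies
$$\|\pi\|\ \ge\ \Big(1+\frac1{250\kappa}\Big)\ell+c\,n\log n .$$

*Proof.* Put $R=10\kappa$ and $\eta=1/(1000\kappa)$, and take $\gamma$ from Lemma 4.1. Set $\varepsilon=\gamma/(4R)$, which fixes $J$ and $D$.

For each of the infinitely many $m$ in that lemma, with its value of $t$, let $A=\{\pi\in S_m:\|\pi\|\le t\}$. Then
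$$\gamma\mu\le a\le\mu\qquad\text{and}\qquad ht\le a/(1-\eta).$$
Put $k=\lceil5R^2D\mu/a\rceil$. This is at least $8R$ and is bounded as $m$ grows. We may therefore pass to infinitely many $m$ with the same $k$. Condition (1) holds, and $ka\le501\kappa^2D\mu$.

By Lemma 4.7, some $\pi=\widehat V(g,\sigma)$ with $g\in A^k$ satisfies
$$h\|\pi\|\ge ka+5\kappa D\mu-o(\mu).$$
We have $2(J+D)=\frac94D$ and $h\le\kappa$. So the sequence given by Lemma 3.4 for this $\pi$ has a length $\ell$ with
$$h\ell\le\frac{ka}{1-\eta}+\tfrac94\kappa D\mu+o(\mu).$$
Multiplying by $1+4\eta$ gives
$$(1+4\eta)h\ell\ \le\ ka+\Big(\frac{5\cdot501}{999}+1.004\cdot\frac94\Big)\kappa D\mu+o(\mu)\ \le\ ka+4.8\,\kappa D\mu+o(\mu).$$
Hence $\|\pi\|-(1+4\eta)\ell\ge D\mu/5-o(\mu)$. Finally, $4\eta=1/(250\kappa)$ and $\mu=\Theta(n\log n)$. ∎

The case $r\equiv0$ answers the question for NNI.

**Theorem 4.9.** For every sufficiently large $n$, there are distinct trees $T,T'$ on $n$ leaves with
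$$d^{\le0}_{\mathrm{NNI}}(T,T')\ \ge\ 1.001\;d_{\mathrm{NNI}}(T,T').$$
So tree space is not an isometric subgraph of network space under NNI. For infinitely many $n$, the two distances can differ by $\Omega(n\log n)$, which is the order of the diameter of tree space.

*Proof.* Proposition 4.8 with $r\equiv0$ and $\kappa=4$ gives both bounds for infinitely many $n$. Take one of these pairs, and replace the leaf $\infty$ in both trees by the same subtree, of any size. The short sequence remains valid. The distance in tree space does not decrease, because deleting the added leaves turns each NNI move between trees into at most one NNI move. ∎

General functions $r$ show that shortest sequences may have to climb many tiers.

**Theorem 4.10.** There are constants $c,\delta>0$ such that, for infinitely many $n$, some distinct trees $T,T'$ on $n$ leaves satisfy
$$d^{\le cn}_{\mathrm{NNI}}(T,T')\ \ge\ (1+\delta)\,d_{\mathrm{NNI}}(T,T').$$
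In particular, every shortest NNI sequence between them contains a network with more than $cn$ reticulations.

*Proof.* Put $\delta=1/(250\kappa_0)$, and suppose that no $c$ works. Then there are $n_1<n_2<\cdots$ such that, for $n\ge n_j$, no two distinct trees on $n+2$ leaves satisfy the inequality with $c=1/j$. Put $r(n)=\lfloor(n+2)/j\rfloor$ for $n_j\le n<n_{j+1}$. Then $r(n)=o(n)$, and Proposition 4.8 for this $r$ gives a contradiction. ∎

Theorem 4.9 also has a rooted form. The rNNI moves of Gambette et al. (2017) on rooted networks include the *distance-1 tail moves* of Janssen et al. (2018), which slide the tail of an arc across one node.

**Corollary 4.11.** For every sufficiently large $n$, there are distinct rooted trees on $n$ leaves whose rNNI distance in tree space is at least $1.001$ times the length of some sequence of rooted networks between them. Each step of this sequence is a distance-1 tail move, or inserts or removes a triangle.

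*Proof.* In the sequence of Theorem 4.9, take the leaf $0$ as the root and direct each base away from it. Direct each wire from its first anchor row to its second. The head of a wire has a leaf as its only child, so there are no directed cycles, even while a leaf is attached to a wire.

An NNI move on an arc $(v,w)$ of the base slides the tail of the other arc leaving $v$ across $w$. Moving a leaf along a wire slides the tail of its pendant arc across two nodes, one at a time. Finally, rNNI moves between rooted trees are exactly the NNI moves obtained by treating the root as a leaf. ∎

## 5 Prune and regraft moves

For PR moves, the obstruction is that two SPR moves can block each other: whichever is made first disconnects the tree. Whidden and Matsen (2019) relax the requirement that intermediate graphs be trees in their replug distance, which is a lower bound on the SPR distance. We arrange many blocked pairs in series, so that one extra edge releases them all.

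For a tree $T$ and a set $Y$ of leaves, let $T[Y]$ be the smallest subtree containing $Y$. Let $T|Y$ be obtained from it by suppressing nodes of degree 2. The following is the agreement forest argument of Allen and Steel (2001), applied to a whole sequence.

**Lemma 5.1.** Let $T_0,\dots,T_s$ be a sequence of trees related by SPR moves. The leaves have a partition $\mathcal F$ into at most $s+1$ parts such that:

1. for each $i$, the subtrees $T_i[F]$ with $F\in\mathcal F$ are node-disjoint;
2. for each $F\in\mathcal F$, the tree $T_i|F$ does not depend on $i$;
3. no move prunes an edge of one of these subtrees.

*Proof.* Each pruned edge splits the leaves in two. Let $\mathcal F$ be the common refinement of these splits. This gives the third property, and we prove the rest by induction on $s$.

The last pruned edge lies in at most one subtree $T_{s-1}[F]$ of the previous partition, so at most one part is divided. Its two halves are separated by an edge of $T_{s-1}|F$. They therefore have disjoint subtrees in all of $T_0,\dots,T_{s-1}$. The last move changes the subtrees of the new parts only by suppressing a node or subdividing an edge, and it keeps them disjoint. ∎

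Let $k\ge1$ and $\ell=18k+7$. For $0\le j\le2k$, let $K_j$ be the caterpillar with leaves $Y_j=\{y^j_1,\dots,y^j_\ell\}$, in this order. Its cherries are $\{y^j_1,y^j_2\}$ and $\{y^j_{\ell-1},y^j_\ell\}$. We obtain two trees from the disjoint union of the $K_j$ by adding two links for each odd $j$:

- in $T$, link $y^j_1$ with $y^{j-1}_\ell$, and $y^j_\ell$ with $y^{j+1}_1$;
- in $T'$, link $y^j_1$ with $y^{j+1}_{\ell-1}$, and $y^j_\ell$ with $y^{j-1}_2$.

**Lemma 5.2.** We have $d^{\le0}_{\mathrm{PR}}(T,T')\ge2k+k/14$.

*Proof.* Let $T=T_0,\dots,T_s=T'$ be an SPR sequence, and put $x=s-2k$. We may assume that $s\le3k$. Take $\mathcal F$ from Lemma 5.1. Call a part *mixed* if it meets more than one $Y_j$, and call $Y_j$ *intact* if it is itself a part.

**Most sets are intact.** Seen from $Y_j$, every other leaf is attached at one end of $K_j$ in $T$, and at the opposite end in $T'$. So a mixed part cannot contain three of $y^j_3,\dots,y^j_{\ell-2}$, and it has at most six leaves in $Y_j$. Since $\ell>6(3k+1)$, every $Y_j$ contains a part. Choose one such part for each $j$. At most $x$ parts remain.

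If a part had leaves on both sides of some $Y_j$, its subtree in $T$ would contain the neighbour of every leaf of $Y_j$. There would then be at least $\ell-6>3k+1$ singleton parts. So each part meets at most two sets $Y_j$, and these are consecutive.

Every set that is not intact meets one of the remaining parts. Hence at most $x$ sets of even index are not intact. Moreover, for all but at most $2x$ odd indices $j$, the three sets $Y_{j-1},Y_j,Y_{j+1}$ are intact. Call such an odd index *good*.

**Most moves are useful.** Each move suppresses one node, creates one node, and keeps all the others. For intact $Y_j$, the subtree $T_i[Y_j]$ is a subdivision of $K_j$. Call its subdividing nodes *attachments*. A new attachment arises only by regrafting onto this subtree, and it stays on the same edge of $K_j$ until it is suppressed.

The caterpillars of even index have $2k$ pendant edges that are subdivided in $T'$ but not in $T$, with at most two in each caterpillar. At least $2k-2x$ of these belong to intact sets. For each of them, call the move that creates the attachment present in $T'$ *useful*. Call all other moves *wasted*. There are at most $3x$ wasted moves.

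**Each good index needs a wasted move.** Say that a move *touches* an intact set $Y_j$ if the pruned edge, or the edge onto which it is regrafted, has an end in the subtree of $Y_j$. A move touches at most four intact sets.

Suppose that $j$ is good and that no wasted move touches $Y_j$. Useful moves regraft inside subtrees of even index, so $Y_j$ never gains an attachment. It has two attachments in both $T$ and $T'$. Its initial attachments, $v$ next to $y^j_1$ and $v'$ next to $y^j_\ell$, are therefore never suppressed.

Consider the edge leaving the subtree at $v$. While its other end is an attachment of an intact set, it can change only by being pruned or subdivided, since the other edges at its ends are never pruned. A move that changes it touches $Y_j$, and so is useful. Such a move cannot subdivide it, so it must move the far end to an attachment that survives to $T'$. Both ends then survive, and the edge never changes again.

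So the edge at $v$ leads to the subtree of $Y_{j-1}$ until some move, and to that of $Y_{j+1}$ afterwards. In the same way, the edge at $v'$ passes directly from $Y_{j+1}$ to $Y_{j-1}$, at a different move. After the earlier of these two moves, two edges join the subtree of $Y_j$ to the same subtree. This creates a cycle, a contradiction.

There are $k$ odd indices, so $k\le2x+4\cdot3x=14x$. ∎

**Theorem 5.3.** The trees $T$ and $T'$ satisfy
$$d^{\le1}_{\mathrm{PR}}(T,T')\le2k+2\qquad\text{and}\qquad d^{\le0}_{\mathrm{PR}}(T,T')\ge2k+k/14 .$$
Taking $k\ge29$ shows that tree space is not an isometric subgraph of network space under PR.

*Proof.* By Lemma 5.2, only the upper bound remains. Link $y^0_1$ with $y^{2k}_\ell$, so that the caterpillars are joined in a ring. Then make two moves for each odd $j$ in turn:

1. Move the far end of the link at $y^j_1$ to the pendant edge of $y^{j+1}_{\ell-1}$.
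2. Move the far end of the link at $y^j_\ell$ to the pendant edge of $y^{j-1}_2$.

The first move opens the ring but leaves the graph connected, and the second closes it again. Finally, remove the added link.

No parallel edges arise. Every non-leaf node lies on a path between two leaves of its own caterpillar, so every cut-edge has leaves on both sides. ∎

Francis et al. (2018) combine horizontal PR moves with triangle moves only. The added link can be created in a triangle and then regrafted, and it can be removed in the reverse way. This costs two more moves, so the same conclusion holds in their setting for $k\ge57$.

## 6 Discussion

Together with the theorem of Janssen and Klawitter (2019), our results show that TBR is the only one of the three moves whose network metric extends its tree metric. For NNI and PR, an algorithm that computes distances in network space cannot discard networks merely because its two inputs are trees. For NNI, it cannot even restrict itself to a sublinear number of reticulations.

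The two kinds of shortcut have different causes. For PR, an extra edge keeps the graph connected while other edges move. For NNI, extra edges store a permutation that can then be reused cheaply.

Our NNI examples are not explicit and are very large, and we have not optimized the constants. It would be interesting to find a small example, or to decide whether one reticulation can ever shorten an NNI sequence between trees. We also do not know whether the ratio of the two NNI distances is bounded. Our lower bound needs the pieces of a sequence to be almost independent, and so gives only a constant factor.

Finally, Janssen and Klawitter noted that a positive answer for NNI would transfer the NP-hardness result of DasGupta et al. (1997) to the whole of network space. Theorem 4.9 rules out this route, so determining the complexity of that distance needs a different argument.
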